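\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title[Power concavity for the JKO scheme]{Power concavity and Brunn--Minkowski principles\\ for the JKO scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q22, 35E10, 35K55, 35J96, 26B25}

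\begin{document}

\begin{abstract}
We determine the power concavity preserved by the Jordan--Kinderlehrer--Otto scheme for
$$u_t=\Delta u^m\quad\text{in }\R^n\times(0,+\infty),\qquad m>\tfrac{n}{n+2}.$$
Every step, whatever its size, preserves $\frac{m-1}{2}$-concavity, and for $n\ge2$ it preserves no other power concavity. This covers the heat, porous medium and fast diffusion equations. In the porous medium case the supports of the iterates remain convex.

The positive result follows from a principle of Brunn--Minkowski type for three arbitrary densities. For $m>1$ the same principle holds for the scheme with homogeneous Dirichlet conditions. For $m=1$ we also find the optimal constant of uniform log-concavity after one step. No regularity of the data or of the transport maps is required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The heat flow preserves log-concavity. In the whole space this follows from Pr\'ekopa's theorem, and in convex domains it was proved by Brascamp and Lieb \cite{BL}. The maximum principles of Korevaar \cite{Kor} and Kennington \cite{Ken}, and later the envelope method of Alvarez, Lasry and Lions \cite{ALL}, made similar statements accessible for nonlinear equations. For
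\begin{equation}\label{eq:pde}
u_t=\Delta u^m
\end{equation}
with $m>1$, Daskalopoulos, Hamilton and Lee \cite{DHL} showed that concavity of $u^{(m-1)/2}$, the square root of the pressure, is preserved, and deduced that the interface stays smooth. See \cite{LV} for large time results and \cite{ILS} for Minkowski combinations of different solutions. Other concavities may be lost: counterexamples are given in \cite{IS08,IST} for the heat equation and in \cite{IS10,CW} for the porous medium equation.

\smallskip

By the work of Jordan, Kinderlehrer and Otto \cite{JKO} and of Otto \cite{Otto}, equation \eqref{eq:pde} is a gradient flow for the Wasserstein distance $W_2$. The corresponding time discretization, the \emph{JKO scheme}, iterates the map
\begin{equation}\label{eq:jko}
J_\tau g:=\operatorname{argmin}\left\{\int_{\R^n}U(\rho)\,dx+\frac{1}{2\tau}W_2^2(\rho,g)\right\},
\qquad
U(s):=\begin{cases}s\log s-s& m=1,\\ \frac{s^m}{m-1}& m\neq1.\end{cases}
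\end{equation}
Here $\tau>0$ is the time step, and $\rho$ ranges over the densities with finite second moment and the same mass as $g$. We always assume
$$m>\frac{n}{n+2},$$
so that the energy is bounded below on sets of densities with bounded mass and second moment.

Much work has gone into finding which properties of \eqref{eq:pde} already hold for fixed $\tau$. The comparison principle \cite{AKY,JKT}, $BV$ bounds \cite{DMSV}, $L^p$ and Sobolev bounds \cite{DS} and moduli of continuity \cite{FS,CS} all have discrete counterparts, and Barenblatt profiles are mapped to Barenblatt profiles \cite{CC}. Less is known at second order. For linear equations with smooth positive data on the torus, P.~Lee \cite{Lee} compared the Hessians of the logarithms of consecutive iterates at an extremum point. Coudreuse proved a Li--Yau--Hamilton inequality on the torus \cite{Cou25} and an Aronson--B\'enilan estimate in dimensions one and two \cite{Cou26}.

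None of these results gives concavity of the iterates. As far as we know, it has remained open whether the theorem of Daskalopoulos, Hamilton and Lee holds for the scheme, and more generally which power concavities the scheme preserves. We answer the first question in every dimension and the second in every dimension $n\geq2$.

\smallskip

\textbf{Notation.} Let $\A$ be the set of Borel functions $g\colon\R^n\to[0,+\infty)$ with $0<\int(1+|x|^2)g<+\infty$. Masses are not normalized. For $g\in\A$ the minimizer in \eqref{eq:jko} exists, is unique and has a continuous representative (Proposition~\ref{prop:step}), and $J_\tau g$ denotes this representative.

Given $\lambda\in(0,1)$ we write $\lambda_0:=1-\lambda$, $\lambda_1:=\lambda$ and $x_\lambda:=\lambda_0x_0+\lambda_1x_1$. For $s_0,s_1>0$ let
$$M_\alpha(s_0,s_1;\lambda):=(\lambda_0s_0^\alpha+\lambda_1s_1^\alpha)^{1/\alpha}.$$
For $\alpha=-\infty,0,+\infty$ this means, respectively, the minimum, the geometric mean $s_0^{\lambda_0}s_1^{\lambda_1}$ and the maximum. We set $M_\alpha:=0$ if $s_0s_1=0$. A function $f\ge0$ is \emph{$\alpha$-concave} if $f(x_\lambda)\ge M_\alpha(f(x_0),f(x_1);\lambda)$ for all $x_0,x_1,\lambda$. The condition becomes stronger as $\alpha$ grows. It is log-concavity for $\alpha=0$ and convexity of the superlevel sets for $\alpha=-\infty$. Finally,
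$$\alpha_m:=\frac{m-1}{2}.$$

\smallskip

The first two theorems give the classification.

\begin{theorem}[Power concavity]\label{thm:main}
Let $n\ge1$, $m>\frac n{n+2}$ and $\tau>0$. If $g\in\A$ is $\alpha_m$-concave, then $J_\tau g$ is $\alpha_m$-concave.
\end{theorem}

\begin{theorem}[Optimality of the exponent]\label{thm:sharp}
Let $n\ge2$, $m>\frac n{n+2}$, $\tau>0$ and $\alpha\in[-\infty,+\infty]\setminus\{\alpha_m\}$. There is a bounded, compactly supported, $\alpha$-concave probability density $g$ such that $J_\tau g$ is not $\alpha$-concave.
\end{theorem}

Theorem~\ref{thm:main} is the diagonal case of the next result, in which no density is assumed concave.

\begin{theorem}[Brunn--Minkowski principle]\label{thm:bm}
Let $n\ge1$, $m>\frac n{n+2}$, $\tau>0$ and $\lambda\in(0,1)$. Suppose that $g_0,g_1,g\in\A$ satisfy
\begin{equation}\label{eq:hyp}
g(y_\lambda)\ge M_{\alpha_m}\big(g_0(y_0),g_1(y_1);\lambda\big)\quad\text{for all }y_0,y_1\in\R^n.
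\end{equation}
Then
$$J_\tau g(x_\lambda)\ge M_{\alpha_m}\big(J_\tau g_0(x_0),J_\tau g_1(x_1);\lambda\big)\quad\text{for all }x_0,x_1\in\R^n.$$
\end{theorem}

The conclusion has the same form as the hypothesis, so it passes to all the iterates $J_\tau^j$. For uniform data this gives joint concavity in the position and the square root of the time step.

\begin{corollary}[Concavity in space and time]\label{cor:time}
Let $m\ne1$, let $K\subset\R^n$ be a nonempty bounded open convex set and let $j\geq1$. Then the function
$$(x,s)\longmapsto s^{\frac{2}{m-1}}\,\big(J^j_{s^2}\mathbf 1_K\big)(x)$$
is $\alpha_m$-concave in $\R^n\times(0,+\infty)$.
\end{corollary}

Dirichlet conditions enter the scheme through the distance of Figalli and Gigli \cite{FG}, for which the boundary acts as a reservoir. If $\Omega$ is a bounded open set, $Wb_2^2(\rho,g)$ is the infimum of $\int|x-y|^2d\gamma$ over the nonnegative measures $\gamma$ on $\overline\Omega\times\overline\Omega$ whose marginals, restricted to $\Omega$, are $\rho$ and $g$. For $m>1$ we set
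\begin{equation}\label{eq:jkoD}
J_\tau^\Omega g:=\operatorname{argmin}\left\{\int_\Omega U(\rho)\,dx+\frac1{2\tau}Wb_2^2(\rho,g)\ :\ \rho\in L^m(\Omega),\ \rho\ge0\right\},
\end{equation}
extended by zero. Again the minimizer is unique and continuous (Proposition~\ref{prop:stepD}).

\begin{theorem}[Dirichlet conditions]\label{thm:dir}
Let $m>1$, $\tau>0$ and $\lambda\in(0,1)$, and let $\Omega_0,\Omega_1,\Omega\subset\R^n$ be bounded open sets with $\lambda_0\Omega_0+\lambda_1\Omega_1\subset\Omega$. Let $g_0,g_1,g\in\A$ vanish outside $\Omega_0,\Omega_1,\Omega$, respectively, and satisfy \eqref{eq:hyp}. Then
$$J^\Omega_\tau g(x_\lambda)\ge M_{\alpha_m}\big(J^{\Omega_0}_\tau g_0(x_0),J^{\Omega_1}_\tau g_1(x_1);\lambda\big)\quad\text{for all }x_0,x_1\in\R^n.$$
In particular, $J_\tau^\Omega$ preserves $\alpha_m$-concavity when $\Omega$ is convex.
\end{theorem}

For the heat equation we can also measure the amount of log-concavity that survives one step. For $\kappa\ge-\frac1{4\tau}$ put
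\begin{equation}\label{eq:kappa}
a:=\frac{2}{1+\sqrt{1+4\tau\kappa}},\qquad \kappa_\tau:=\frac{1-a}{\tau}=\kappa a^2.
\end{equation}

\begin{theorem}[Quantitative log-concavity]\label{thm:quant}
Let $m=1$ and $\kappa\ge-\frac1{4\tau}$. If $g\in\A$ and $e^{\kappa|x|^2/2}g$ is log-concave, then $e^{\kappa_\tau|x|^2/2}J_\tau g$ is log-concave, and the optimal transport map from $J_\tau g$ to $g$ is $a$-Lipschitz. For $\kappa>0$ both constants are attained by Gaussians.
\end{theorem}

Section~\ref{sec:remarks} comments on the statements and on the origin of the tools. Section~\ref{sec:prelim} rewrites a step of the scheme as a Monge--Amp\`ere equation and defines its subsolutions. Section~\ref{sec:principles} contains the main argument, which shows that Minkowski combinations of subsolutions are subsolutions. The positive results are deduced in Section~\ref{sec:scheme}, and Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}. Comparison, existence and stability are treated in the two appendices.

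\section{Remarks on the theorems}\label{sec:remarks}

\begin{remark}[On Theorems~\ref{thm:main} and \ref{thm:sharp}]\leavevmode
\begin{itemize}
\item A consistent discretization need not preserve concavity. The implicit Euler step $(I-\tau\Delta)^{-1}$ does not preserve log-concavity when $n\ge2$. Indeed, applied to the normalized indicators of shrinking balls, it produces functions converging to the Bessel kernel away from the origin. The logarithm of this kernel tends to $+\infty$ at the origin, so it is not concave along rays.
\item A confinement $\frac\beta2\int|x|^2\rho$ with $\beta\geq0$ may be added to the energy in Theorem~\ref{thm:main}. Completing the square shows that the new step is $J_{\tau/(1+\beta\tau)}$ applied to the image of $g$ under $y\mapsto y/(1+\beta\tau)$.
\item Our counterexamples need two variables. We do not classify the preserved exponents for $n=1$.
\end{itemize}
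\end{remark}

\begin{remark}[On Theorem~\ref{thm:quant}]
For $\kappa>0$, \eqref{eq:kappa} gives $\kappa_\tau^{-1}=\kappa^{-1}+2\tau-\tau^2\kappa_\tau\le\kappa^{-1}+2\tau$. After $j$ steps the constant is therefore at least $\kappa/(1+2\kappa j\tau)$, which is the optimal constant for the heat flow at time $j\tau$.

The case $m=1$ rests on the concavity of $\log\det$, as does Caffarelli's contraction theorem \cite{Caf}. Its infinitesimal form, for smooth periodic densities, is the computation of Lee \cite{Lee}.
\end{remark}

\begin{remark}[On the proofs]
The data in Theorem~\ref{thm:bm} may have nonconvex supports, so the transport maps may be discontinuous. For $m>1$ there is also a free boundary. We therefore never differentiate the Monge--Amp\`ere equation. Following the envelope method \cite{ALL,ILS}, we build a subsolution by sup-convolution and then use a comparison principle.

When $m\ne1$ two further ingredients are needed. The first is geometric. In terms of the square root of the pressure, convexity of the transport potential means that the graph is an envelope of spheres if $m>1$, and of hyperboloids if $m<1$. These families are closed under Minkowski combinations, and this controls both the new potential and the image of its gradient. The second is Kennington's device \cite{Ken} of moving the two contact points at different speeds, here proportional to the radii. With this choice the gradient terms cancel, and what remains is a linear inequality between the Jacobian matrices of the three transport maps, namely \eqref{eq:matrix}.
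\end{remark}

\section{Preliminaries}\label{sec:prelim}

We write $\psi^*$ for the Legendre transform of a convex function $\psi$, $\partial\psi$ for its subdifferential and $T_\#\rho$ for the image of the measure $\rho\,dx$ under $T$. Let $\M\supset\A$ be the set of nonzero, nonnegative finite measures on $\R^n$ with finite second moment. Convergence in $\M$ means convergence against continuous functions of at most quadratic growth. Definition \eqref{eq:jko} also makes sense for data in $\M$.

\subsection{On the JKO step}

The inverse of $U'$ is
$$\Theta(q):=e^q\quad\text{if }m=1,\qquad \Theta(q):=\Big(\frac{m-1}{m}\,q\Big)_+^{\frac1{m-1}}\quad\text{if }m\ne1,$$
where $\Theta(q)=+\infty$ if $m<1$ and $q\ge0$. Wherever $\Theta$ is finite we have $(\Theta^m)'=\Theta$ and Young's inequality
\begin{equation}\label{eq:young}
B(q,s):=U(s)-qs+\Theta(q)^m\ge0\quad\text{for }s\ge0,
\end{equation}
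with equality exactly for $s=\Theta(q)$. When $m<1$, our standing assumption reads $\frac{2m}{1-m}>n$. Hence, for every admissible $m$, the function $\Theta(-1-\eps|x|^2)^m$ is integrable for all $\eps>0$.

\begin{definition}
For a convex function $\psi\colon\R^n\to\R$ we set
$$p_\psi:=\frac1\tau\Big(\psi-\frac{|x|^2}2\Big),\qquad \rho_\psi:=\Theta(p_\psi).$$
We call $\psi$ a \emph{potential} if $\rho_\psi$ is finite everywhere, and hence continuous. A potential is a \emph{solution} for $\mu\in\M$ if $\rho_\psi\in\A$ and $(\nabla\psi)_\#\rho_\psi=\mu$. It is a \emph{subsolution} for $g\in\A$ if $(\nabla\psi)_\#\rho_\psi\le g\,dy$.
\end{definition}

The condition $y\in\partial\psi(x)$ is equivalent to
\begin{equation}\label{eq:support}
2\tau p_\psi(z)\ge2\tau p_\psi(x)+|x-y|^2-|z-y|^2\quad\text{for all }z\in\R^n.
\end{equation}

\begin{lemma}\label{lem:bound}
For every $M>0$ there is $c_M\in\R$, negative if $m<1$, such that every potential with $\int\rho_\psi\le M$ satisfies
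$$p_\psi(x)+\frac{|x-y|^2}{2\tau}\le c_M\quad\text{whenever }y\in\partial\psi(x).$$
\end{lemma}

\begin{proof}
Call $c$ the left-hand side. By \eqref{eq:support}, $M\ge\int\Theta\big(c-\frac{|z|^2}{2\tau}\big)dz$. This integral is nondecreasing in $c$. It diverges as $c\to+\infty$ if $m\ge1$, and as $c\to0^-$ if $m<1$.
\end{proof}

The next two propositions express the usual optimality conditions in the form we need. They are proved in Appendix~\ref{app:exist}.

\begin{proposition}\label{prop:step}
Every $\mu\in\M$ admits a solution $\psi$, and $\rho_\psi$ is the unique minimizer $J_\tau\mu$ for any such $\psi$. If $\mu_k\to\mu$ in $\M$, then $J_\tau\mu_k\to J_\tau\mu$ locally uniformly.
\end{proposition}

For a bounded open set $\Omega$, let $\C_\Omega$ be the class of convex functions $\psi\ge\frac{|x|^2}2$ on $\R^n$ that equal $\frac{|x|^2}2$ outside $\Omega$. For $\psi\in\C_\Omega$ the function
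$$s_\psi(y):=|y|^2-2\psi^*(y)=\min_{x\in\R^n}\big\{|x-y|^2+2\tau p_\psi(x)\big\}$$
is continuous and satisfies $0\le s_\psi\le d_\Omega^2$, where $d_\Omega:=\operatorname{dist}(\cdot,\R^n\setminus\Omega)$.

\begin{proposition}\label{prop:stepD}
Let $m>1$ and let $g\in\A$ vanish outside $\Omega$. There is a subsolution $\psi\in\C_\Omega$ for $g$ such that
$$(\nabla\psi)_\#\rho_\psi=g\,dy\quad\text{on the open set }\{s_\psi<d_\Omega^2\},$$
and $\rho_\psi$ is the unique minimizer in \eqref{eq:jkoD}. If $g_k\to g$ in $L^1(\Omega)$, then $J_\tau^\Omega g_k\to J^\Omega_\tau g$ uniformly.
\end{proposition}

\subsection{Convex functions and subsolutions}

By \emph{twice differentiable} at a point we mean that a second order Taylor expansion holds there. By Alexandrov's theorem, semiconvex functions have this property almost everywhere. We use two results of McCann \cite[Section 4]{McC97} on a convex function $\psi\colon\R^n\to\R$.
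\begin{enumerate}[label=(\alph*)]
\item For every Borel function $f\ge0$ one has $\int f(\nabla\psi)\det D^2\psi\,dx\le\int f\,dy$.
\item If $\nabla\psi$ pushes an integrable density $\rho$ forward to a density $\tilde g$, then $\rho=\tilde g(\nabla\psi)\det D^2\psi$ almost everywhere in $\{\rho>0\}$.
\end{enumerate}
Together they show that a potential $\psi$ is a subsolution for $g$ if and only if
\begin{equation}\label{eq:MA}
\rho_\psi\le g(\nabla\psi)\det D^2\psi\quad\text{almost everywhere}.
\end{equation}
We call a point \emph{good} if $\psi$ is twice differentiable there and the inequality in \eqref{eq:MA} holds.

We say that $g\in\A$ is \emph{regular} if $Y:=\{g>0\}$ is compact and $g|_Y$ is continuous. By Lusin's theorem, every $g\in\A$ is the limit in $L^1((1+|y|^2)dy)$ of regular functions of the form $g\mathbf 1_{Y_k}$.

\begin{lemma}\label{lem:regular}
Let $\psi$ be a subsolution for a regular $g$, and let $Z$ be the closure of $\{\rho_\psi>0\}$.
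\begin{enumerate}[label=\textit{\roman*})]
\item $\partial\psi(x)\cap Y\ne\emptyset$ for every $x\in Z$.
\item If $m\le1$, then $Z=\R^n$ and $\psi$ is Lipschitz. If $m>1$, then $Z$ is compact.
\item Suppose that $\rho_\psi(x)>0$ and $\partial\psi(x)\cap Y=\{y\}$, and let $x^k\to x$ be good points. Then $\nabla\psi(x^k)\to y$, and every limit point $A$ of $D^2\psi(x^k)$ satisfies $\det A\ge\rho_\psi(x)/g(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At good points of the open set $\{\rho_\psi>0\}$ we have $\nabla\psi\in Y$. These points are dense in $Z$, the set $Y$ is compact and $\partial\psi$ has closed graph. This gives (\textit{i}) and the first claim of (\textit{iii}). The second claim follows from \eqref{eq:MA} and the continuity of $g|_Y$.

If $m\le1$, then $\rho_\psi>0$ everywhere, so $\nabla\psi\in Y$ almost everywhere. If $m>1$, then $p_\psi\geq0$ on $Z$, so by (\textit{i}) and Lemma~\ref{lem:bound} the set $Z$ lies within bounded distance of $Y$.
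\end{proof}

Contact points need not be good. The following lemma allows us to move to good points nearby.

\begin{lemma}\label{lem:jensen}
Let finitely many functions $f_i$ be semiconvex near $0$, and let $f$ be twice differentiable at $0$. Suppose that $\sum_if_i\le f$ near $0$, with equality at $0$. Given a null set $N$, there are points $h_k\to0$ outside $N$ at which every $f_i$ is twice differentiable and
$$\sum_iD^2f_i(h_k)\le D^2f(0)+\tfrac1kI.$$
\end{lemma}

\begin{proof}
Let $Q$ be the second order Taylor polynomial of $f$ at $0$. The semiconvex function $\sum_if_i-Q-\frac{|h|^2}{2k}$ has a strict local maximum at $0$. By Jensen's lemma \cite[Lemma A.3]{CIL}, every neighbourhood of $0$ contains a set of positive measure made of local maximum points of linear perturbations of this function. Choose such a point $h_k\notin N$, with $|h_k|<1/k$, at which all the $f_i$ are twice differentiable.
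\end{proof}

\section{Logarithmic and power concavity principles}\label{sec:principles}

Throughout this section $\lambda\in(0,1)$ and $g\in\A$ are fixed. For $i=0,1$, the function $g_i$ is regular and $\psi_i$ is a subsolution for $g_i$ with $\rho_{\psi_i}\not\equiv0$. We write $p_i$ and $\rho_i$ for $p_{\psi_i}$ and $\rho_{\psi_i}$, and $Y_i$ and $Z_i$ for the sets of Lemma~\ref{lem:regular}.

We begin with the heat equation, where the two contact points are moved in parallel.

\begin{theorem}[Logarithmic principle]\label{thm:log}
Let $m=1$ and $\kappa\ge-\frac1{4\tau}$. Assume that
\begin{equation}\label{eq:hyplog}
g(y_\lambda)\ge g_0(y_0)^{\lambda_0}g_1(y_1)^{\lambda_1}e^{\frac\kappa2\lambda_0\lambda_1|y_1-y_0|^2}\quad\text{for all }y_0,y_1.
\end{equation}
Then there is a subsolution $\psi$ for $g$ such that
\begin{equation}\label{eq:conclog}
\rho_\psi(x_\lambda)\ge\rho_0(x_0)^{\lambda_0}\rho_1(x_1)^{\lambda_1}e^{\frac{\kappa_\tau}2\lambda_0\lambda_1|x_1-x_0|^2}\quad\text{for all }x_0,x_1.
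\end{equation}
\end{theorem}

\begin{proof}
With $a>0$ as in \eqref{eq:kappa}, define
$$\psi(x):=\max_{z\in\R^n}\Big\{\lambda_0\psi_0(x-\lambda_1z)+\lambda_1\psi_1(x+\lambda_0z)-\frac a2\lambda_0\lambda_1|z|^2\Big\}.$$
The maximum exists because the $\psi_i$ are Lipschitz, and $\psi$ is convex as a supremum of convex functions. Put $x_0:=x-\lambda_1z$ and $x_1:=x+\lambda_0z$, so that $x_\lambda=x$ and $x_1-x_0=z$. Since
$$\lambda_0|x_0|^2+\lambda_1|x_1|^2=|x|^2+\lambda_0\lambda_1|z|^2\quad\text{and}\quad1-a=\tau\kappa_\tau,$$
inequality \eqref{eq:conclog} holds, with equality when $z$ is a maximizer.

Fix a point $x$ where $\psi$ is twice differentiable, a maximizer $z$, and any $y_i\in\partial\psi_i(x_i)\cap Y_i$. Testing the definition of $\psi(x+h)$ with $z+w$ gives
$$\psi(x+h)\ge\psi(x)+y_\lambda\cdot h+\lambda_0\lambda_1\Big((y_1-y_0-az)\cdot w-\frac a2|w|^2\Big)$$
for all $h,w\in\R^n$. Therefore
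$$y_\lambda=\nabla\psi(x),\qquad y_1-y_0=az.$$
These equations determine $y_0$ and $y_1$, so $\partial\psi_i(x_i)\cap Y_i=\{y_i\}$.

Next, we have
$$\sum_i\lambda_i\psi_i(x_i+h)\le\psi(x+h)+\frac a2\lambda_0\lambda_1|z|^2,$$
with equality at $h=0$. Lemma~\ref{lem:jensen} gives $h_k\to0$ such that $x_i+h_k$ is good for $\psi_i$ and
$$\sum_i\lambda_iD^2\psi_i(x_i+h_k)\le D^2\psi(x)+\tfrac1kI.$$
The matrices on the left are nonnegative, hence bounded. Along a subsequence they converge to matrices $A_i$ with $\lambda_0A_0+\lambda_1A_1\le D^2\psi(x)$. By the concavity of $\log\det$ and Lemma~\ref{lem:regular}\,(\textit{iii}),
$$\det D^2\psi(x)\ge\prod_i(\det A_i)^{\lambda_i}\ge\frac{\prod_i\rho_i(x_i)^{\lambda_i}}{\prod_ig_i(y_i)^{\lambda_i}}.$$
Finally, $\kappa_\tau|z|^2=\kappa|y_1-y_0|^2$. By \eqref{eq:hyplog} and the equality in \eqref{eq:conclog}, the last quotient is thus at least $\rho_\psi(x)/g(\nabla\psi(x))$. This proves \eqref{eq:MA}.
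\end{proof}

We turn to nonlinear diffusion.

\begin{theorem}[Power principle]\label{thm:power}
Let $m\ne1$ and assume \eqref{eq:hyp}. Then there is a subsolution $\psi$ for $g$ such that
\begin{equation}\label{eq:concpower}
\rho_\psi(x_\lambda)\ge M_{\alpha_m}\big(\rho_0(x_0),\rho_1(x_1);\lambda\big)\quad\text{for all }x_0,x_1.
\end{equation}
If $m>1$, then moreover $\psi\ge\frac{|x|^2}2$, with equality outside $\lambda_0\{\rho_0>0\}+\lambda_1\{\rho_1>0\}$.
\end{theorem}

\begin{proof}
Write $\alpha:=\alpha_m$ and $\sigma:=\operatorname{sign}(m-1)$. On $Z_i$ we have $\sigma p_i\ge0$, and we set $v_i:=\sqrt{2\tau\sigma p_i}$. Then
$$\psi_i=\frac{|x|^2+\sigma v_i^2}2,\qquad\rho_i^\alpha=c\,v_i\quad\text{on }Z_i,\qquad\text{where }c:=\Big(\frac{|m-1|}{2\tau m}\Big)^{1/2}.$$
For $x\in\lambda_0Z_0+\lambda_1Z_1$ define $v(x)$ by
\begin{equation}\label{eq:defv}
\sigma v(x):=\max\big\{\sigma\lambda_0v_0(x_0)+\sigma\lambda_1v_1(x_1)\ :\ x_i\in Z_i,\ x_\lambda=x\big\},
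\end{equation}
and put $v:=0$ elsewhere. If $\sigma=1$, the maximum exists because the $Z_i$ are compact. If $\sigma=-1$, the $\psi_i$ are Lipschitz, so the $v_i$ are positive and coercive on $\R^n$. The maximum again exists, and $v>0$ everywhere.

Set
$$\psi:=\frac{|x|^2+\sigma v^2}{2}.$$
Once $\psi$ is known to be convex, it is a potential with $\rho_\psi^\alpha=cv$, and \eqref{eq:concpower} follows from \eqref{eq:defv}. The last assertion of the theorem also follows. Indeed, if $v(x)>0$, one of the points $x_i$ lies in the open set $\{\rho_i>0\}$, and a small perturbation that keeps $x_\lambda$ fixed places both points in their positivity sets.

\smallskip
\noindent\textit{Step 1: convexity of $\psi$ and first order conditions.}
Let
$$H(\xi):=\sqrt{1-\sigma|\xi|^2},$$
defined on the closed unit ball if $\sigma=1$ and on $\R^n$ if $\sigma=-1$. In both cases $\sigma H$ is strictly concave.

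Fix $x$ with $v(x)>0$, a maximizing pair $(x_0,x_1)$ in \eqref{eq:defv}, and any $y_i\in\partial\psi_i(x_i)\cap Y_i$. Define $r_i\ge0$ by
$$r_i^2:=v_i(x_i)^2+\sigma|x_i-y_i|^2.$$
If $\sigma=-1$ the right-hand side is positive, since by \eqref{eq:support} with $z=y_i$ it is at least $-2\tau p_i(y_i)$. In this notation \eqref{eq:support} becomes $2\tau p_i(z)\ge\sigma r_i^2-|z-y_i|^2$. Hence, for every $\xi$ in the domain of $H$,
\begin{equation}\label{eq:ball}
y_i+r_i\xi\in Z_i\quad\text{and}\quad\sigma v_i(y_i+r_i\xi)\ge\sigma r_iH(\xi).
\end{equation}
This is also true when $r_i=0$, because then $y_i=x_i$. Moreover we can write
$$x_i=y_i+r_i\xi_i,\qquad v_i(x_i)=r_iH(\xi_i),$$
with $\xi_i:=0$ if $r_i=0$.

Put $y:=y_\lambda$ and $r:=\lambda_0r_0+\lambda_1r_1$, which is positive because $v(x)>0$. From \eqref{eq:defv} and \eqref{eq:ball} we obtain
\begin{equation}\label{eq:ballv}
\sigma v(y+r\xi)\ge\sigma rH(\xi)\quad\text{for all $\xi$ in the domain of $H$}.
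\end{equation}
The point $\bar\xi:=\sum_i\frac{\lambda_ir_i}r\xi_i$ satisfies $x=y+r\bar\xi$. By concavity and \eqref{eq:ballv},
$$\sigma v(x)=\sum_i\lambda_ir_i\,\sigma H(\xi_i)\le\sigma rH(\bar\xi)\le\sigma v(x).$$
Equality holds throughout. Thus $v(x)=rH(\bar\xi)$, so $H(\bar\xi)>0$, and strict concavity gives $\xi_i=\bar\xi$ whenever $r_i>0$. Consequently
\begin{equation}\label{eq:first}
\theta_i:=\frac{v_i(x_i)}{v(x)}=\frac{r_i}r,\qquad x_i-y_i=\theta_i(x-y),\qquad\lambda_0\theta_0+\lambda_1\theta_1=1.
\end{equation}

Inequality \eqref{eq:ballv} says that $\sigma v(z)^2\ge\sigma r^2-|z-y|^2$ for all $z\in\R^n$, the case $\sigma=1$, $|z-y|>r$ being trivial. Equality holds at $z=x$. Hence $\psi$ has at $x$ a supporting affine function of slope $y$. If instead $v(x)=0$, then $\sigma=1$ and the tangent plane of $\frac{|\cdot|^2}2$ at $x$ supports $\psi$. So $\psi$ has a supporting affine function at every point, and is convex.

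\smallskip
\noindent\textit{Step 2: second order conditions.}
Suppose now that $v(x)>0$ and that $\psi$ is twice differentiable at $x$. Then $v$ is twice differentiable at $x$ as well, and $y=\nabla\psi(x)$. By \eqref{eq:first} the points $y_i$ are determined by $x$, $x_0$ and $x_1$. Therefore $\partial\psi_i(x_i)\cap Y_i=\{y_i\}$.

Let $\mathcal I:=\{i:\theta_i>0\}$. This set is nonempty, and equals $\{0,1\}$ if $\sigma=-1$. For $i\in\mathcal I$, the function $\sigma v_i$ is, near $x_i$, a smooth increasing function of $2\psi_i-|\cdot|^2$, so it is semiconvex there. Moving each $x_i$ to $x_i+\theta_ih$ in \eqref{eq:defv}, we find
$$\sum_{i\in\mathcal I}\lambda_i\,\sigma v_i(x_i+\theta_ih)\le\sigma v(x+h)$$
for small $h$, with equality at $h=0$. By Lemma~\ref{lem:jensen} there are good points $x_i^k=x_i+\theta_ih_k\to x_i$, $i\in\mathcal I$, such that
\begin{equation}\label{eq:second}
\sum_{i\in\mathcal I}\lambda_i\theta_i^2\,\sigma D^2v_i(x_i^k)\le\sigma D^2v(x)+\tfrac1kI.
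\end{equation}

At these points
$$\sigma\nabla v_i=\frac{\nabla\psi_i-\mathrm{id}}{v_i},\qquad\sigma D^2v_i=\frac{D^2\psi_i-I-\sigma\nabla v_i\otimes\nabla v_i}{v_i},$$
and the same formulas relate $v$ and $\psi$ at $x$. By Lemma~\ref{lem:regular}\,(\textit{iii}) and \eqref{eq:first},
$$\sigma\nabla v_i(x_i^k)\longrightarrow\frac{y_i-x_i}{v_i(x_i)}=\frac{y-x}{v(x)}=\sigma\nabla v(x).$$
The matrices $D^2\psi_i(x_i^k)$ are nonnegative, so \eqref{eq:second} shows that they are bounded. Along a subsequence they converge to matrices $A_i$. Put $G:=I+\sigma\nabla v(x)\otimes\nabla v(x)$. Since $\theta_i^2/v_i(x_i)=\theta_i/v(x)$, the limit of \eqref{eq:second}, multiplied by $v(x)$, is
$$\sum_{i\in\mathcal I}\lambda_i\theta_i(A_i-G)\le D^2\psi(x)-G.$$
The weights $\lambda_i\theta_i$ add up to one, so $G$ cancels. Together with Lemma~\ref{lem:regular}\,(\textit{iii}), this gives
\begin{equation}\label{eq:matrix}
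\sum_{i\in\mathcal I}\lambda_i\theta_iA_i\le D^2\psi(x),\qquad\det A_i\ge\frac{\rho_i(x_i)}{g_i(y_i)}>0\quad(i\in\mathcal I).
\end{equation}

\smallskip
\noindent\textit{Step 3: the Monge--Amp\`ere inequality.}
The function $A\mapsto\sigma(\det A)^{-\alpha}$ is convex and nonincreasing on positive definite matrices. For $\alpha>0$ this follows from the concavity of $\log\det$. For $\alpha<0$ it follows from the concavity of $\det^{1/n}$, because $-\alpha<\frac1{n+2}<\frac1n$. Also, $t\mapsto\sigma t^\alpha$ is increasing, and $\theta_i=\rho_i(x_i)^\alpha/\rho_\psi(x)^\alpha$. Hence \eqref{eq:matrix} yields
$$\sigma\big(\det D^2\psi(x)\big)^{-\alpha}\le\sigma\sum_{i\in\mathcal I}\lambda_i\theta_i\Big(\frac{g_i(y_i)}{\rho_i(x_i)}\Big)^\alpha=\frac{\sigma}{\rho_\psi(x)^\alpha}\sum_{i\in\mathcal I}\lambda_ig_i(y_i)^\alpha.$$
An index can be missing from $\mathcal I$ only when $\sigma=1$, and then adding it increases the last expression. Both $g_0(y_0)$ and $g_1(y_1)$ are positive, since $y_i\in Y_i$. Therefore \eqref{eq:hyp} gives
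$$\sigma\big(\det D^2\psi(x)\big)^{-\alpha}\le\sigma\Big(\frac{g(y)}{\rho_\psi(x)}\Big)^\alpha,$$
that is, $\rho_\psi(x)\le g(\nabla\psi(x))\det D^2\psi(x)$. Where $v=0$ we have $\rho_\psi=0$. Thus \eqref{eq:MA} holds, and $\psi$ is a subsolution for $g$.
\end{proof}

\section{Concavity principles for the scheme}\label{sec:scheme}

We now combine Section~\ref{sec:principles} with the comparison principle, Proposition~\ref{prop:comp}.

\subsection{The whole space}

\begin{proof}[Proof of Theorems~\ref{thm:bm} and \ref{thm:main}]
Suppose first that $g_0$ and $g_1$ are regular, and let $\psi_i$ be a solution for $g_i$. Apply Theorem~\ref{thm:power} if $m\neq1$, and Theorem~\ref{thm:log} with $\kappa=0$ if $m=1$. We obtain a subsolution $\psi$ for $g$ satisfying \eqref{eq:concpower} with $\rho_i=J_\tau g_i$. By Proposition~\ref{prop:comp}, $\rho_\psi\le J_\tau g$, which is the claim.

In general, approximate $g_i$ in $L^1((1+|y|^2)dy)$ by regular functions $g_i^k\le g_i$. These still satisfy \eqref{eq:hyp} with the same $g$, and $J_\tau g_i^k\to J_\tau g_i$ pointwise by Proposition~\ref{prop:step}. If $J_\tau g_0(x_0)$ and $J_\tau g_1(x_1)$ are both positive, we pass to the limit in the inequality. Otherwise there is nothing to prove. Theorem~\ref{thm:main} is the case $g_0=g_1=g$.
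\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
Multiplying $\rho$ and $g$ by $\beta>0$ multiplies the two terms in \eqref{eq:jko} by $\beta^m$ and $\beta$. Hence $J_1(\beta g)=\beta J_{\beta^{m-1}}g$, and the function in the statement equals $J_1^jg_s(x)$, where $g_s:=s^{1/\alpha_m}\mathbf 1_K$. For all $s_0,s_1>0$ the functions $g_{s_0},g_{s_1},g_{s_\lambda}$ satisfy \eqref{eq:hyp}. It remains to apply Theorem~\ref{thm:bm} $j$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
The assumption is \eqref{eq:hyplog} with $g_0=g_1=g$, for every $\lambda$. Repeating the proof of Theorem~\ref{thm:bm} with this value of $\kappa$ in Theorem~\ref{thm:log}, we obtain \eqref{eq:conclog} with all three densities equal to $J_\tau g$. This is the log-concavity of $e^{\kappa_\tau|x|^2/2}J_\tau g$.

If $\psi$ is a solution for $g$, the same property says that $\frac a2|x|^2-\psi$ is convex. As $\psi$ is also convex, the optimal map $\nabla\psi$ is $a$-Lipschitz.

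Finally, let $\kappa>0$ and $\psi=\frac a2|x|^2$. Then $\rho_\psi=e^{-\kappa_\tau|x|^2/2}$, and its image under $\nabla\psi$ is a multiple of $e^{-\kappa|y|^2/2}$. So both constants are attained.
\end{proof}

\subsection{Dirichlet conditions}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
By the stability statement in Proposition~\ref{prop:stepD}, we may again assume that $g_0$ and $g_1$ are regular. Let $\psi_i\in\C_{\Omega_i}$ be the subsolutions given by that proposition, so that $\rho_i=J_\tau^{\Omega_i}g_i$. We may assume $\rho_i\not\equiv0$. Since $\{\rho_i>0\}\subset\Omega_i$, the subsolution $\psi$ of Theorem~\ref{thm:power} belongs to $\C_\Omega$. Proposition~\ref{prop:comp} gives $\rho_\psi\le J_\tau^\Omega g$, and we conclude by \eqref{eq:concpower}.
\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

We test the scheme on data concentrated along a long segment. In the limit each cross-section evolves separately into a Gaussian or a Barenblatt profile. For counterexamples in continuous time, compare \cite{IS08,IS10}.

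Let $k:=n-1\ge1$, write $x=(x',t)\in\R^k\times\R$, and let $S:=\R^k\times(1,2)$. Fix $q\in C^1([1,2])$, positive if $m>1$ and negative if $m<1$. Define
$$P(x):=q(t)-\frac{|x'|^2}{2\tau},\qquad\rho_\infty:=\Theta(P)\mathbf 1_S,\qquad N(t):=\int_{\R^k}\rho_\infty(x',t)\,dx'.$$
For $L>0$ let
$$\mu_L:=\delta_0\otimes N(t/L)\,dt,\qquad\rho_L(x',t):=(J_\tau\mu_L)(x',Lt).$$

\begin{lemma}[Dimension reduction]\label{lem:needle}
Along a sequence $L\to+\infty$ we have $\rho_L\to\rho_\infty$ almost everywhere in $S$.
\end{lemma}

\begin{proof}
Rescale the last variable in \eqref{eq:jko}, and use $\rho_\infty$ as a competitor, transported onto $\mu_1$ by the projection $(x',t)\mapsto(0,t)$. This gives a plan $\gamma$ between $\rho_L$ and $\mu_1$, whose points we write as $((x',t),(0,s))$, such that
\begin{equation}\label{eq:needle}
\begin{aligned}
\int\Big(U(\rho_L)+\frac{|x'|^2}{2\tau}\rho_L\Big)dx+\frac{L^2}{2\tau}\int|t-s|^2d\gamma
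&\le\int\Big(U(\rho_\infty)+\frac{|x'|^2}{2\tau}\rho_\infty\Big)dx\\
&=\int_1^2qN\,dt-\int_S\Theta(P)^m\,dx.
\end{aligned}
\end{equation}
The last identity is the equality case of \eqref{eq:young}.

Given $\Lambda\ge1$, extend $q$, and hence $P$, by $q(t):=q(\hat t)-\Lambda|t-\hat t|^2$, where $\hat t$ is the point of $[1,2]$ nearest to $t$. With $C:=\max_{[1,2]}|q'|$ we have
$$q(t)\ge q(s)-C|t-s|-\Lambda|t-s|^2\quad\text{for }t\in\R,\ s\in[1,2].$$
Integrating this inequality with respect to $\gamma$ and using \eqref{eq:needle}, we get
$$\int_{\R^n}B(P,\rho_L)\,dx\le\int_{\R^n\setminus S}\Theta(P)^m\,dx+\int\Big(C|t-s|-\Big(\frac{L^2}{2\tau}-\Lambda\Big)|t-s|^2\Big)d\gamma.$$
For fixed $\Lambda$, the last integrand is bounded above by a constant that tends to $0$ as $L\to+\infty$, and the mass of $\gamma$ does not depend on $L$. The first integral on the right tends to $0$ as $\Lambda\to+\infty$, by dominated convergence. Since $B\ge0$ and $P|_S$ does not depend on $\Lambda$, it follows that $\int_SB(P,\rho_L)\to0$.

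Along a sequence, therefore, $B(P,\rho_L)\to0$ almost everywhere in $S$. For each $x\in S$ the function $B(P(x),\cdot)$ is convex, nonnegative and vanishes only at $\rho_\infty(x)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $\beta^{m-1}\ell^2=1$, a change of variables in \eqref{eq:jko} gives $J_\tau[\beta g(\ell\,\cdot)]=\beta(J_\tau g)(\ell\,\cdot)$. This scaling multiplies the mass by $\beta^{1+n(m-1)/2}$, and the exponent is positive. So it suffices to find a counterexample of arbitrary mass. Suppose, for a contradiction, that $J_\tau g$ is $\alpha$-concave for all bounded, compactly supported, $\alpha$-concave $g\in\A$.

Let $b\in\R$ satisfy $\alpha\le1/b$, where $1/0:=+\infty$. If $m=1$, choose $q(t):=(b+k)\log t$. If $m\ne1$, put
$$\sigma:=\operatorname{sign}(m-1),\qquad\nu:=\frac1{\alpha_m},\qquad\vartheta:=\frac{b+k}{\nu+k},\qquad q(t):=\frac{\sigma t^{2\vartheta}}{2\tau}.$$
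Note that $\nu>0$ if $m>1$, while $\nu<-(n+2)$ if $m<1$. Up to a constant factor, we have in $S$
\begin{equation}\label{eq:profile}
\rho_\infty=t^{b+k}e^{-|x'|^2/(2\tau)}\quad(m=1),\qquad\rho_\infty=\big(t^{2\vartheta}-\sigma|x'|^2\big)_+^{\nu/2}\quad(m\ne1).
\end{equation}
In both cases $N$ is a constant multiple of $t^{b+k}$ on $(1,2)$.

The function equal to $t^b$ on the truncated cone $\{|x'|\le\delta t,\ L\le t\le2L\}$ and to zero elsewhere is $\frac1b$-concave, hence $\alpha$-concave. Suitable multiples of it converge in $\M$ to $\mu_L$ as $\delta\to0$. By our supposition and Proposition~\ref{prop:step}, $\rho_L$ is $\alpha$-concave. By Lemma~\ref{lem:needle}, for each $\lambda$ the function $\rho_\infty$ satisfies the defining inequality for almost every pair of points in the open set $\{\rho_\infty>0\}$. By continuity, $\rho_\infty$ is $\alpha$-concave in $S$.

We now choose $b$ so that this is false. We use two elementary facts.
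\begin{enumerate}[label=(F\arabic*)]
\item If $f\in C^2([1,2])$ and $f''<0$, the set $\{x\in S:|x'|^2+f(t)\le R\}$ is not convex for large $R$. Indeed, $\sqrt{R-f}$ is then strictly convex.
\item If $m\ne1$, then $\rho_\infty(0,t)$ is a multiple of $t^{\nu\vartheta}$, and $\nu\vartheta-b=\frac{k(\nu-b)}{\nu+k}$.
\end{enumerate}

\smallskip
\noindent\textit{Case $m>1$.}
If $\alpha<1/\nu$, take $b>\nu$ with $\alpha\le1/b$. Then $\vartheta>1$, and the positivity set $\{x\in S:|x'|<t^\vartheta\}$ is not convex. If $\alpha>1/\nu$, take $b:=1/\alpha\in[0,\nu)$. By (F2), $\nu\vartheta>b$, so $t^{\nu\vartheta}$ is not $\frac1b$-concave.

\smallskip
\noindent\textit{Case $m=1$.}
If $\alpha>0$, take $b=0$. The cross-sections of $\rho_\infty$ are Gaussians. They are not $\alpha$-concave, because a positive concave function on $\R^k$ is constant. If $\alpha<0$, take $b<-k$ with $\alpha\le1/b$. By (F1) with $f(t)=2\tau|b+k|\log t$, some superlevel set of $\rho_\infty$ is not convex.

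\smallskip
\noindent\textit{Case $m<1$.}
If $\alpha>1/\nu$, take $b=0$ and pick $\alpha'\in(1/\nu,0)$ with $\alpha'\le\alpha$. Then $\rho_\infty^{\alpha'}$ should be convex in $x'$. This is impossible, since it grows like $|x'|^{\nu\alpha'}$ with $0<\nu\alpha'<1$.

If $-1/k<\alpha<1/\nu$, take $b:=1/\alpha\in(\nu,-k)$. Then $\vartheta>0$, and (F2) gives $b<\nu\vartheta<0$. So $\rho_\infty(0,t)^\alpha$, a multiple of $t^{\nu\vartheta/b}$, is strictly concave, whereas it should be convex.

If $\alpha\le-1/k$, take $b<-k$ so close to $-k$ that $0<\vartheta<\frac12$. Then $\alpha\le1/b$, and by (F1) with $f(t)=t^{2\vartheta}$ some superlevel set of $\rho_\infty$ is not convex.

\smallskip
Every $\alpha\ne\alpha_m$ falls under one of these cases, and the proof is complete.
\end{proof}

\appendix

\section{Comparison principles}

Comparison between minimizers of the scheme is known \cite{AKY,JKT}. We need it for subsolutions. The proof is based on Aleksandrov's inclusion between gradient images, as used by McCann \cite{McC95}.

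\begin{proposition}[Comparison]\label{prop:comp}
Let $\psi$ be a subsolution for $g\in\A$. Then $\rho_\psi\le J_\tau g$. If $m>1$, $g$ vanishes outside the bounded open set $\Omega$ and $\psi\in\C_\Omega$, then also $\rho_\psi\le J_\tau^\Omega g$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the potential given by Proposition~\ref{prop:step} in the first case, and by Proposition~\ref{prop:stepD} in the second. Put
$$E:=\{\psi>\varphi\},\qquad F:=\{\psi^*<\varphi^*\}.$$
In both cases $(\nabla\varphi)_\#\rho_\varphi=g\,dy$ on $F$. In the second case this holds because $F=\{s_\varphi<s_\psi\}\subset\{s_\varphi<d_\Omega^2\}$.

If $x\in E$ and $y=\nabla\psi(x)$, then $\psi^*(y)=x\cdot y-\psi(x)<x\cdot y-\varphi(x)\le\varphi^*(y)$, so $y\in F$. If $y=\nabla\varphi(x)\in F$, then $\varphi(x)=x\cdot y-\varphi^*(y)<x\cdot y-\psi^*(y)\le\psi(x)$, so $x\in E$. Therefore
$$\int_E\rho_\psi\le\int_{(\nabla\psi)^{-1}(F)}\rho_\psi\le\int_Fg=\int_{(\nabla\varphi)^{-1}(F)}\rho_\varphi\le\int_E\rho_\varphi<+\infty.$$
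Since $\Theta$ is nondecreasing, $\rho_\psi\ge\rho_\varphi$ in the open set $E$, so these two continuous functions agree there. Outside $E$ we have $\rho_\psi\le\rho_\varphi$.
\end{proof}

\section{Existence and stability of potentials}\label{app:exist}

We construct the potentials by solving the dual problems, with the variation used by Gangbo \cite{Gan}.

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $\F_\mu$ denote the functional in \eqref{eq:jko} with datum $\mu$.

\smallskip
\noindent\textit{Step 1: solutions give minimizers.}
Let $\psi$ be a solution for $\mu$, and write $p=p_\psi$, $\rho=\rho_\psi$. By convexity and Lemma~\ref{lem:bound}, $|p|\le C(1+|x|^2)$. The identity $\psi^*(\nabla\psi)=x\cdot\nabla\psi-\psi$ shows that $\psi^*\in L^1(\mu)$. Moreover $\rho^m\in L^1$. For $m\ge1$ this holds because $\rho$ is bounded, and for $m<1$ it follows from \eqref{eq:young} with $q=-1-|x|^2$.

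For all $x,y$ we have
$$\frac{|x-y|^2}2\ge-\tau p(x)+\frac{|y|^2}2-\psi^*(y),$$
with equality when $y=\nabla\psi(x)$. Integrating against transport plans, we find that every competitor $\eta$ satisfies $\F_\mu(\eta)-\F_\mu(\rho)\ge\int B(p,\eta)$. By \eqref{eq:young}, $\rho$ is the unique minimizer.

\smallskip
\noindent\textit{Step 2: limits of solutions.}
Let $\mu_k\to\mu$ in $\M$, and suppose that each $\mu_k$ has a solution $\psi_k$, with density $\rho_k$. Comparison with a multiple of the indicator of the unit cube gives $\F_{\mu_k}(\rho_k)\le C$. We combine this with \eqref{eq:young} for $q=-1-\frac{|x|^2}{8\tau}$ and with $|x-y|^2\ge\frac12|x|^2-|y|^2$, and find that the second moments of the $\rho_k$ are bounded.

Hence a fixed ball carries a fixed amount of the mass of each $\rho_k$, and so contains a point where $\psi_k\ge-C$. By Lemma~\ref{lem:bound} we also have $\psi_k\le\frac{|x|^2}2+\tau c_M$, where $M$ bounds the masses. Being convex, the $\psi_k$ are therefore locally uniformly bounded. Along a subsequence they converge locally uniformly to a potential $\psi$, and $\nabla\psi_k\to\nabla\psi$ almost everywhere. Then $\rho_k\to\rho_\psi$ locally uniformly and, by the moment bound, in $L^1$. It follows that $\rho_\psi\in\A$ and $(\nabla\psi)_\#\rho_\psi=\mu$. By Step 1, the whole sequence $\rho_k$ converges to $J_\tau\mu$.

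Since $\mu$ is the limit of its restrictions to large balls, it only remains to find solutions for compactly supported data.

\smallskip
\noindent\textit{Step 3: existence.}
Let $\mu$ be supported in $\{|y|\le R\}$. Among the convex $R$-Lipschitz functions we minimize
$$\mathcal G(\psi):=\int\psi^*d\mu+\tau\int\Theta(p_\psi)^m\,dx.$$
This functional is finite at $R|x|-C$ for large $C$. Since $\psi^*\ge-\psi(0)$ and $\psi\ge\psi(0)-R|x|$, the values $\psi(0)$ stay bounded along a minimizing sequence. The Arzel\`a--Ascoli theorem and Fatou's lemma give a minimizer $\psi$.

The function $p_\psi$ tends to $-\infty$ quadratically. If $m<1$, then also $\max p_\psi<0$. Otherwise \eqref{eq:support} would give $\Theta(p_\psi(z))^m\ge c|z-y|^{-2m/(1-m)}$ for some $y$ and some $c>0$, and this is not integrable. So $\psi$ is a potential, and $\rho_\psi$ has finite mass and second moment.

For $\zeta\in C_c(\R^n)$ and small $\eps\in\R$, the function $\psi_\eps:=(\psi^*+\eps\zeta)^*$ is admissible. It satisfies $\psi_\eps^*\le\psi^*+\eps\zeta$ and $|\psi_\eps-\psi|\le|\eps|\max|\zeta|$. At a point $x$ where $\psi$ is differentiable, the maximizers in the definition of $\psi_\eps(x)$ converge to $\nabla\psi(x)$, so $\partial_\eps\psi_\eps(x)|_{\eps=0}=-\zeta(\nabla\psi(x))$. Minimality and dominated convergence give $\int\zeta\,d\mu=\int\zeta(\nabla\psi)\rho_\psi\,dx$. Thus $\psi$ is a solution.
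\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stepD}]
The functions in $\C_\Omega$ are convex and agree outside a bounded set, so $\C_\Omega$ is compact under uniform convergence. Let $\psi\in\C_\Omega$ maximize the continuous functional
$$\mathcal D_g(\psi):=\frac1{2\tau}\int s_\psi\,g\,dy-\int\Theta(p_\psi)^m\,dx.$$
Let $\zeta\in C_c(\R^n)$ be either nonpositive or compactly supported in $\{s_\psi<d_\Omega^2\}$. For small $\eps\geq0$ we have $s_\psi+\eps\zeta\le d_\Omega^2$, and therefore
$$\psi_\eps(x):=\frac{|x|^2}2+\frac12\Big(\max_{y\in\R^n}\big\{s_\psi(y)+\eps\zeta(y)-|x-y|^2\big\}\Big)_+$$
belongs to $\C_\Omega$. It equals $\psi$ for $\eps=0$, and $s_{\psi_\eps}\ge s_\psi+\eps\zeta$. Differentiating at $\eps=0^+$ as in Step 3 above, we get
$$\int\zeta g\,dy\le\int\zeta(\nabla\psi)\rho_\psi\,dx.$$
Hence $(\nabla\psi)_\#\rho_\psi$ has a density $\tilde g\le g$, with $\tilde g=g$ on $\{s_\psi<d_\Omega^2\}$.

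For all $x,y$ we have $|x-y|^2\ge s_\psi(y)-2\tau p_\psi(x)$, and both $s_\psi$ and $p_\psi$ vanish on $\partial\Omega$. So every competitor $\eta$ satisfies
$$Wb_2^2(\eta,g)\ge\int s_\psi\,g\,dy-2\tau\int p_\psi\,\eta\,dx.$$
For $\eta=\rho_\psi$, equality is attained by the plan $(\mathrm{id},\nabla\psi)_\#\rho_\psi+(\pi,\mathrm{id})_\#(g-\tilde g)$, where $\pi$ is a Borel nearest point projection onto $\partial\Omega$. By \eqref{eq:young}, $\rho_\psi$ is the unique minimizer in \eqref{eq:jkoD}.

Finally, if $g_k\to g$ in $L^1(\Omega)$, then $\mathcal D_{g_k}\to\mathcal D_g$ uniformly on $\C_\Omega$. Every limit point of maximizers of $\mathcal D_{g_k}$ thus maximizes $\mathcal D_g$, and we have just shown that its density is $J_\tau^\Omega g$. By compactness, $J_\tau^\Omega g_k\to J_\tau^\Omega g$ uniformly.
\end{proof}

\end{document}
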